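\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=2.5cm,top=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}

\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
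\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}
\title{Residues and \texorpdfstring{$L$}{L}-functions of Kloosterman sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin proved that, for an explicit list of pairs $(n+1,k)$, the $L$-function of $\Sym^k\Kl_{n+1}$ has a meromorphic continuation and a functional equation. That proof depends on a calculation of Hodge numbers by irregular Hodge theory. We give a short proof in which the calculation is replaced by an upper bound: Griffiths residues bound each Hodge number by a number of monomials in power sums. The argument is the same whether or not the underlying hypersurface is singular, uses no local monodromy, and covers a few more pairs.
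\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $a\in\FF_q^\times$. The \textit{Kloosterman sum} in $n$ variables is
$$\Kl_{n+1}(a;q):=\sum_{\substack{x_0,\dots,x_n\in\FF_q\\ x_0\cdots x_n=a}}\exp\Bigl(\frac{2\pi i}{p}\,\mathrm{Tr}_{\FF_q/\FF_p}(x_0+\dots+x_n)\Bigr).$$
The $k$-th symmetric power moments of these sums give one Euler factor for each $p$. Fu and Wan \cite{FW} studied these factors, and Yun \cite{Yun} related them to Galois representations. For $n=1$, Fresán, Sabbah, and Yu \cite{FSY} proved that the Euler product has a meromorphic continuation and a functional equation, as Broadhurst and Roberts had predicted. Qin \cite{Qin} did the same for a list of cases with $n>1$. The purpose of this article is to give a simpler proof of Qin's theorem.

\subsection{Kloosterman sheaves}
Fix a prime $\ell\neq p$ and an isomorphism $\iota\colon\overline{\QQ}_\ell\to\CC$, and let $\sL_\psi$ be the Artin--Schreier sheaf of the character $\psi=\iota^{-1}\exp(2\pi i\,\cdot/p)$. Write $\pi$ and $\sigma$ for the product and the sum of the coordinates on $\Gm^{n+1}$ over $\FF_p$. By Deligne \cite[Sommes trig., Thm.\,7.8]{SGA},
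$$\mathrm{R}\pi_!\sigma^*\sL_\psi=\Kl_{n+1}[-n],$$
where the \textit{Kloosterman sheaf} $\Kl_{n+1}$ is lisse on $\Gm$, of rank $n+1$, and pure of weight $n$. Its Frobenius traces are $(-1)^n\Kl_{n+1}(a;q)$. Denote by $\rH^1_{\mathrm{mid}}$ the image of $\rH^1_c$ in $\rH^1$ and by $\Frob_p$ the geometric Frobenius, and put
$$M_p(T):=\iota\det\bigl(1-\Frob_pT\mid\rH^1_{\mathrm{mid}}(\mathbb{G}_{\mathrm m,\overline{\FF}_p},\Sym^k\Kl_{n+1})\bigr).$$

\begin{defn}\label{defn:L}
Let $S$ be the finite set of primes that divide either $n+1$ or the norm of a nonzero sum of $k$ complex $(n+1)$-th roots of unity. The \textit{partial $L$-function} of $\Sym^k\Kl_{n+1}$ is
$$L^S(k,n+1;s):=\prod_{p\notin S}M_p(p^{-s})^{-1}.$$
\end{defn}
This is the function studied in \cite{Qin}, where $S$ is described through the singularities of the hypersurface of Section~\ref{sec:hyp}.

\subsection{Main results}
We assume throughout that $nk\geq2$.

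\begin{thm}\label{thm:main}
Let $(n+1,k)$ be one of the following pairs.
\begin{center}
\begin{tabular}{ll}
\toprule
$n+1$ & $k$\\
\midrule
$2$ & arbitrary\\
$3$ & $1,\dots,9$\\
$4,5,6$ & $1,2,3,4$\\
$7,\dots,13$ and $15$ & $1,2,3$\\
arbitrary & $1,2$\\
\bottomrule
\end{tabular}
\end{center}
Then $L^S(k,n+1;s)$ has a meromorphic continuation to $\CC$. Completing it by a conductor factor, gamma factors, and Euler factors at the primes of $S$ gives a function $\Lambda(k,n+1;s)$ that is holomorphic for $\mathrm{Re}(s)>(nk+3)/2$, is meromorphic on $\CC$, and satisfies
$$\Lambda(k,n+1;s)=\pm\Lambda(k,n+1;nk+2-s).$$
\end{thm}

The table contains every pair of \cite[Thm.\,1.6]{Qin}. The first row is due to \cite{FSY}, and the pair $(4,4)$ also follows from \cite[Thm.\,1.7]{Qin}. The pairs $(6,3)$, $(6,4)$, $(9,3)$, $(12,3)$, and $(15,3)$ are not treated there.

\begin{rek}
The statement of \cite[Thm.\,1.6]{Qin} calls $\Lambda$ holomorphic. Its proof \cite[\S4.3]{Qin} gives a meromorphic continuation of the completed Euler product, and we understand the theorem in that sense. Neither that proof nor ours shows that $\Lambda$ is entire. We do not revisit the computer-assisted identifications of modular forms in \cite[Thm.\,1.7]{Qin}.
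\end{rek}

The function $L^S(k,n+1;s)$ comes from a motive $\rM$ of weight $nk+1$, recalled in Definition~\ref{defn:M}. Theorem~\ref{thm:main} follows from an estimate for its Hodge numbers. Let $c(r)$ be the number of partitions of $r$ with all parts in $\{2,\dots,\min(n+1,k)\}$, so that $c(0)=1$ and $c(r)=0$ for $r<0$.

\begin{thm}\label{thm:bound}
For all $n$ and $k$, and every integer $u\leq\lceil nk/2\rceil$, we have
$$h^{nk+1-u,\,u}(\rM)\leq c(u-n-1).$$
For $u=\lceil nk/2\rceil$, the inequality is strict if some homogeneous symmetric polynomial of degree $u-n-1$ is nonzero at a point $x\in\mu_{n+1}(\CC)^k$ with $x_1+\dots+x_k=0$.
\end{thm}

\subsection{Idea of the proof}

\subsubsection{The earlier proof}
As in \cite{FSY,Qin}, we find $\rM$ in the cohomology of a hypersurface $\cK=\{g=0\}$ in a torus and apply the potential automorphy theorem of Patrikis and Taylor \cite{PT}. The hypersurface, its relation with $\Sym^k\Kl_{n+1}$, and the use of a toric compactification blown up at the nodes are taken from \cite{FSY}. The difficult hypothesis in \cite{PT} is regularity, which says that no Hodge number exceeds $1$.

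In \cite{Qin}, regularity is imported from a separate article \cite{QinHodge}. There the Hodge filtration is identified with the irregular Hodge filtration of an exponential mixed Hodge structure, and is computed with adapted bases of the de Rham cohomology of the Kloosterman connection. The singular case $n=2$, $3\mid k$ needs a further argument with the inverse Fourier transform.

\subsubsection{Residues and symmetric polynomials}
An upper bound needs only a spanning set, and by Hodge symmetry only half of the Hodge filtration matters. In that half, every class is the residue of a form $h\omega/g^u$, where $\omega$ is the invariant volume form and $h$ is a polynomial of degree less than $u$. The symmetries that define $\rM$ allow us to take $h$ symmetric and homogeneous of degree $u-n-1$. Integration by parts then reduces $h$ to a polynomial in the power sums of degrees $2,\dots,\min(n+1,k)$ in $k$ variables. These span a space of dimension at most $c(u-n-1)$.

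The nodes need no separate treatment. After they are blown up, the sheaves of logarithmic forms are still sums of line bundles, and these have no higher cohomology in the range that we use. Thus the proof involves no connections, irregular Hodge theory, local monodromy, dimension formulas, vanishing cycles, or rigid cohomology. It does not give the exact Hodge numbers of \cite{QinHodge} or the information at bad primes in \cite{FSY,Qin}.

\subsubsection{Related work}
The comparison of the Hodge filtration with the order of poles is due to Griffiths \cite{Gri} and Deligne \cite[II.3.13]{DelED}. Batyrev \cite{Bat} developed it for nondegenerate hypersurfaces in tori, and Dimca, Saito, and Wotzlaw \cite{DSW} for singular projective hypersurfaces. Proposition~\ref{prop:poles} is a variant of these results, which we prove directly. Our contribution is its application to $\rM$. For $n=1$, Hodge numbers found in \cite{FSY} are also recovered by a direct calculation in the recent preprint \cite[\S7 and App.\,A]{Ising}. Haessig and Sperber \cite{HS} prove related bounds for Newton polygons by Dwork's method.

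\subsection{Organization of the article}
Section~\ref{sec:hyp} compactifies $\cK$ and computes the cohomology of some line bundles. Section~\ref{sec:motive} defines $\rM$, identifies its Euler factors, and proves Theorem~\ref{thm:bound}. Section~\ref{sec:L} deduces Theorem~\ref{thm:main}.

\section{Properties of the Kloosterman hypersurface}\label{sec:hyp}

This section contains the geometry used in the proof. Put $m=n+1$ and $d=nk$. We use variables $y_{ij}$ with $1\leq i\leq k$ and $0\leq j\leq n$, and set
$$\TT:=\Bigl\{\prod_{j}y_{ij}=1\text{ for all }i\Bigr\}\simeq\Gm^d,\qquad g:=\sum_{i,j}y_{ij},\qquad\cK:=\{g=0\}\subset\TT.$$
The vector fields $\theta_{ij}=y_{ij}\partial/\partial y_{ij}-y_{i0}\partial/\partial y_{i0}$ with $j\geq1$ form a basis of the invariant vector fields on $\TT$, and $\theta_{ij}g=y_{ij}-y_{i0}$.

The group $G=\mathfrak S_k\times\mu_m$ acts on $\TT$ and $\cK$. The first factor permutes the indices $i$, and the second multiplies all coordinates by the same root of unity. It acts on the form
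$$\omega:=\bigwedge_{i=1}^k\bigwedge_{j=1}^n\frac{\dd y_{ij}}{y_{ij}}$$
through the character $\chi(\tau,\zeta)=\mathrm{sign}(\tau)^n$.

\subsection{A compactification}
We work over $\ZZ[1/S]$. The critical scheme of $g$ is given by $y_{ij}=x_i$ with $x_i^m=1$, so it is $\mu_m^k$. It is étale, which means that the Hessian of $g$ is invertible along it. On this scheme $g=m\sum_ix_i$, and by the definition of $S$ this function is zero or invertible on each connected component. Hence the singular locus of $\cK$ is the finite étale scheme
$$\Sigma=\{x\in\mu_m^k\mid x_1+\dots+x_k=0\},$$
and it consists of ordinary double points. It may be empty. Put $U:=\cK\setminus\Sigma$.

Let $e_{ij}$ be the exponent of $y_{ij}$ in the character lattice of $\TT$. The only relations among these vectors are $\sum_je_{ij}=0$, and their convex hull $\Delta$ contains $0$ in its interior. Choose a smooth projective toric compactification $X_0$ of $\TT$ whose fan refines the normal fan of $\Delta$ \cite[\S11.1]{CLS}. Let $B=\sum_\rho B_\rho$ be its boundary, indexed by the primitive generators $\rho$ of the rays. The polar divisor of $g$ is
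$$P=-\sum_\rho\min_\Delta\langle\cdot,\rho\rangle B_\rho.$$
It is the divisor attached to $\Delta$, so it is base point free and big.

Let $X\to X_0$ be the blow-up along $\Sigma$, with exceptional divisor $E$. We keep the names $B$ and $P$ for the pullbacks, put $D=B+E$, and let $Y$ be the closure of $U$ in $X$. Then $U=Y\setminus D$ and $\mathrm{div}(g)=Y+2E-P$.

\begin{lem}\label{lem:snc}
The scheme $Y$ is smooth and projective over $\ZZ[1/S]$, and $Y+D$ is a relative strict normal crossing divisor.
\end{lem}
\begin{proof}
The intersection $Y\cap E$ is a family of smooth quadrics, so only the boundary $B$ needs attention. On a torus orbit in $B$, the section $g$ of $\cO(P)$ restricts to the sum of those $y_{ij}$ whose exponents lie on a certain proper face of $\Delta$. For each $i$, this face omits some $e_{ij}$, because $\sum_je_{ij}=0$ and $0$ is interior. The exponents on the face are therefore part of a basis of the lattice. After division by one of the monomials, the equation becomes $1+z_1+\dots+z_r=0$, where $r\geq0$ and $z_1,\dots,z_r$ are part of a coordinate system on the orbit. So $Y$ is transversal to every orbit in $B$, in every characteristic.
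\end{proof}

\subsection{Logarithmic forms}
We now work over $\CC$. Put
$$\cA^b:=\Omega^b_X(\log D)(-D),\qquad\cO(v,a):=\cO_X(vP-B+aE).$$
By a \textit{polynomial} we mean an element of $\CC[y_{ij}]$, or the function that it defines on $\TT$.

\begin{lem}\label{lem:bundles}
\begin{enumerate}
\item The sheaf $\cA^b(vY)$ is a direct sum of copies of $\cO(v,b-1-2v)$. For $b=d$, the isomorphism is $h\mapsto h\omega/g^v$.
\item Let $0\leq a\leq d-1$. Then $\rH^\nu(X,\cO(v,a))=0$ if $v\geq1$ and $\nu>0$, or if $v=0$ and $\nu<d$.
\item Let $v\geq1$. For $0\leq a\leq d-1$, the global sections of $\cO(v,a)$ are the polynomials of degree less than $v$. Those of $\cO(v,-1)$ are the ones among them that vanish on $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The bundle $\Omega^1_{X_0}(\log B)$ is trivial. In a chart $z_1=e$, $z_i=ew_i$ of the blow-up, the forms $\dd z_1/e=\dd e/e$ and $\dd z_i/e=\dd w_i+w_i\,\dd e/e$ are a basis of $\Omega^1_X(\log E)$. Thus $\Omega^1_X(\log D)\simeq\cO_X(E)^{\oplus d}$. Take exterior powers and use $\mathrm{div}(g)=Y+2E-P$.

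(2) On each component $\mathbb P^{d-1}$ of $E$, the bundle $\cO(v,a)$ restricts to $\cO(-a)$, which has no cohomology for $1\leq a\leq d-1$. Since $-B$ is a canonical divisor of $X_0$, we get
$$\rH^\nu(X,\cO(v,a))=\rH^\nu(X,\cO(v,0))=\rH^\nu(X_0,K_{X_0}+vP).$$
For $v\geq1$, the divisor $vP$ is nef and big, so this group vanishes for $\nu>0$ by the Kawamata--Viehweg theorem (see \cite[Ch.\,9]{CLS} for the toric case). For $v=0$, it is dual to $\rH^{d-\nu}(X_0,\cO)$, which vanishes for $\nu<d$.

(3) The space $\rH^0(X_0,vP-B)$ is spanned by the characters whose exponent $\alpha$ satisfies $\langle\alpha,\rho\rangle>v\min_\Delta\langle\cdot,\rho\rangle$ for all $\rho$, that is, lies in the interior of $v\Delta$. A monomial of degree less than $v$ has this property. Conversely, given such an $\alpha$, write $\alpha=\sum\alpha_{ij}e_{ij}$ with integers $\alpha_{ij}\geq0$, where for each $i$ some $\alpha_{i,j(i)}$ is zero. Let $\lambda$ be the linear form with value $-n$ on each $e_{i,j(i)}$ and value $1$ on the other $e_{ij}$. Then $\lambda\leq1$ on $\Delta$, so $\sum\alpha_{ij}=\lambda(\alpha)<v$. Finally, a polynomial vanishes along $E$ if and only if it vanishes on $\Sigma$.
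\end{proof}

\section{The motive and its realizations}\label{sec:motive}

In this section we define $\rM$, compare it with $\Sym^k\Kl_{n+1}$, and bound its Hodge numbers. Only the realizations of $\rM$ are used, so no category of motives is needed.

\subsection{The construction}

\begin{defn}\label{defn:M}
In Betti, de Rham, or $\ell$-adic cohomology in characteristic $0$, put
$$V:=\im\bigl(\rH^{d-1}_c(U)\to\rH^{d-1}(U)\bigr),\qquad\rM:=V^\chi(-1),$$
where $V^\chi$ is the subspace on which $G$ acts by $\chi$.
\end{defn}

The Galois group permutes $\mu_m$, on which $\chi$ is trivial. It therefore commutes with the projector onto $V^\chi$, and the $\ell$-adic realization $\rM_\ell$ is a representation of $\Gal(\overline\QQ/\QQ)$ over $\QQ_\ell$.

\begin{lem}\label{lem:pure}
Restriction to $U$ maps
$$I:=\im\bigl(\rH^{d-1}_c(U)\to\rH^{d-1}(Y)\bigr)=\ker\bigl(\rH^{d-1}(Y)\to\rH^{d-1}(Y\cap D)\bigr)$$
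isomorphically onto $V$. Moreover, $\rM$ is pure of weight $d+1$ and has a perfect $(-1)^{d+1}$-symmetric pairing with values in $\QQ(-d-1)$.
\end{lem}
\begin{proof}
By the comparison theorems we may use Betti cohomology. An ample line bundle on $X$ is trivial on $\TT\setminus\Sigma$, hence on $U$, so cup product with its Chern class kills $I$. Thus $I$ is a Hodge substructure of the primitive cohomology of $Y$. By the Hodge--Riemann relations, the intersection form is nondegenerate on $I$. A class that restricts to zero on $U$ is orthogonal to $I$, so the surjection $I\to V$ is injective.

The resulting pairing on $V$ is induced by Poincaré duality on $U$, so it is $G$-invariant. Since $\chi^2=1$, it remains perfect on $V^\chi$.
\end{proof}

\subsection{The \texorpdfstring{$\ell$}{l}-adic realizations}
The following comparison is that of \cite[\S3]{FSY}. We include its proof.

\begin{prop}\label{prop:frob}
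For $p\notin S$ and $\ell\neq p$, the representation $\rM_\ell$ is unramified at $p$ and
$$\det(1-\Frob_pT\mid\rM_\ell)=M_p(T).$$
This polynomial lies in $\QQ[T]$, is independent of $\ell$, and is pure of weight $d+1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:snc} and smooth and proper base change, the exact sequence
$$\rH^{d-2}(Y\cap D)\to\rH^{d-1}_c(U)\to\rH^{d-1}(Y)$$
is the same over $\overline\QQ_p$ and over $\overline\FF_p$. By \cite[\S3.3]{WeilII}, its first term has Frobenius weights at most $d-2$, and its last term is pure of weight $d-1$. So $V_\ell$ is unramified at $p$, and Lemma~\ref{lem:pure} identifies it, compatibly with $G$, with the part of weight $d-1$ of $\rH^{d-1}_c(U_{\overline\FF_p})$. We may replace $U$ by $\cK$ here, as $\Sigma$ contributes only weight $0$.

From now on, cohomology is taken over $\overline\FF_p$ with coefficients in $\overline\QQ_\ell$. The map $(t,y)\mapsto(ty_{ij})$ makes $\Gm\times\TT$ a $\mu_m$-torsor over the $k$-fold fiber power of $\pi\colon\Gm^{m}\to\Gm$, with $\zeta$ acting by $(\zeta^{-1}t,\zeta y)$. The sum of all coordinates pulls back to $tg$. The Künneth formula therefore gives
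$$\rH^1_c(\Gm,\Sym^k\Kl_{n+1})=\rH^{d+1}_c(\Gm\times\TT,\sL_{\psi(tg)})^\chi,$$
where $\mathrm{sign}^n$ appears because $\Kl_{n+1}$ sits in degree $n$.

The direct image with compact supports of $\sL_{\psi(tg)}$ under $\mathbb A^1\times\TT\to\TT$ is $\overline\QQ_\ell(-1)[-2]$ on $\cK$ and zero elsewhere. Removing $\{0\}\times\TT$ thus gives a $G$-equivariant exact sequence
$$\rH^d_c(\TT)\to\rH^{d+1}_c(\Gm\times\TT,\sL_{\psi(tg)})\to\rH^{d-1}_c(\cK)(-1)\to\rH^{d+1}_c(\TT).$$
The outer terms have weights $0$ and $2$, so the inner terms have the same part of weight $d+1$. Moreover, $\rH^1_{\mathrm{mid}}(\Gm,\Sym^k\Kl_{n+1})$ is the part of weight $d+1$ of $\rH^1_c$, since the sheaf is lisse and pure of weight $d$ \cite[1.8.1 and 3.2.3]{WeilII}. This proves purity and the equality $\iota\det(1-\Frob_pT\mid\rM_\ell)=M_p(T)$.

By the trace formula, the complex numbers $\Kl_{n+1}(a;p^r)$ determine the rational function
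$$\iota\det(1-\Frob_pT\mid\rH^1_c)\big/\iota\det(1-\Frob_pT\mid\rH^2_c)$$
attached to $\Sym^k\Kl_{n+1}$. As $\rH^2_c$ has weight $d+2$, the roots of $M_p$ are exactly the zeros of this function of absolute value $p^{-(d+1)/2}$. Hence $M_p$ depends on neither $\ell$ nor $\iota$. The polynomial $\det(1-\Frob_pT\mid\rM_\ell)$ thus has the same image under every $\iota$, so its coefficients are rational.
\end{proof}

\subsection{The de Rham realization}
We work over $\CC$. We use the following form of Deligne's theory \cite[\S3.2]{HodgeII}, obtained by duality: the complex $\Omega^\bullet_Y(\log D)(-D)$ computes $\rH^\bullet_c(U)$, and $F^b$ is the image of the hypercohomology of its subcomplex in degrees $\geq b$. Here $D$ also denotes its restriction to $Y$. By strictness, $F^bV$ is the image of $F^b\rH^{d-1}_c(U)$.

\subsubsection{The order of poles}
For $0\leq u\leq d$, consider the following complexes on $X$, placed in degrees $d-u+1,\dots,d$:
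\begin{align*}
\cF_u&:=\Omega_X^{>d-u}(\log(D+Y))(-D),\\
\cP_u&:=\bigl[\cA^{d-u+1}(Y)\xrightarrow{\dd}\cA^{d-u+2}(2Y)\xrightarrow{\dd}\cdots\xrightarrow{\dd}\cA^d(uY)\bigr].
\end{align*}

\begin{lem}\label{lem:qis}
The inclusion $\cF_u\subset\cP_u$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Both complexes vanish for $u=0$. By induction, it suffices to compare $\cF_u/\cF_{u-1}$ with $\cP_u/\cP_{u-1}$. With $b=d-u+1$, we must show that
$$0\to\Omega^b_X(\log(D+Y))(-D)\to\cA^b(Y)\to\cA^{b+1}(2Y)|_Y\to\cdots\to\cA^d(uY)|_Y\to0$$
is exact. This is clear away from $Y$. If $f$ is a local equation of $Y$, the differentials send $\alpha/f^v$ to $-v\,\dd f\wedge\alpha/f^{v+1}$. By Lemma~\ref{lem:snc}, the form $\dd f$ is part of a local basis of $\Omega^1_X(\log D)$, so the kernel of $\dd f\wedge$ on $\cA^\bullet|_Y$ equals its image. This gives exactness at the terms restricted to $Y$. It also shows that the kernel in $\cA^b(Y)$ is $\cA^b+(\dd f/f)\wedge\cA^{b-1}$, which is the first term.
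\end{proof}

The smooth divisor $U\subset\TT\setminus\Sigma$ has a $G$-equivariant residue map $\Res\colon\rH^d(\TT\setminus\cK)\to\rH^{d-1}(U)$. For a polynomial $h$, put
$$[h]_u:=\Res\,\frac{h\,\omega}{g^u}.$$

\begin{prop}\label{prop:poles}
Let $1\leq u\leq\lceil d/2\rceil$.
\begin{enumerate}
\item If $u<\lceil d/2\rceil$, then $F^{d-u}V=\{[h]_u\mid\deg h<u\}$.
\item If $u=\lceil d/2\rceil$, then $F^{d-u}V\subset\{[h]_u\mid\deg h<u,\ h|_\Sigma=0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the residue sequence
$$0\to\cA^{>d-u}\to\cF_u\to\Omega_Y^{\geq d-u}(\log D)(-D)[-1]\to0.$$
Every degree $b$ of the first complex is at least $2$, so $\rH^{d+1-b}(X,\cA^b)=0$ by Lemma~\ref{lem:bundles}. Hence $\HH^{d+1}(\cA^{>d-u})=0$, and $\HH^d(\cF_u)$ maps onto $F^{d-u}\rH^{d-1}_c(U)$. By Lemma~\ref{lem:qis}, it follows that $F^{d-u}V$ is the image of
$$\HH^d(\cP_u)\to\rH^d(\TT\setminus\cK)\xrightarrow{\Res}\rH^{d-1}(U).$$

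Put $\delta=1$ if $2u=d+1$, and $\delta=0$ otherwise. Since our forms are logarithmic along $E$, the twist $\cP_u(\delta E)$ is again a complex, and the map above factors through $\HH^d(\cP_u(\delta E))$. For $1\leq v\leq u$, the term of $\cP_u(\delta E)$ in degree $d-u+v$ is a sum of copies of $\cO(v,a_v)$, where
$$a_v=d-u-v-1+\delta.$$
For $v<u$ we have $0\leq d-2u+\delta\leq a_v\leq d-1$, so these terms have no higher cohomology by Lemma~\ref{lem:bundles}. Therefore $\HH^d(\cP_u(\delta E))$ is spanned by the global sections of the last term, which are the forms $h\omega/g^u$ with $h\in\rH^0(X,\cO(u,a_u))$.

In case (1) we have $\delta=0$ and $0\leq a_u\leq d-1$. In case (2) we have $a_u=-1$. Lemma~\ref{lem:bundles}(3) concludes the proof.
\end{proof}

\subsubsection{Reduction to power sums}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We must bound the dimension of $\mathrm{gr}_F^{d-u}V^\chi$. This space is zero for $u\leq0$, so let $u\geq1$ and put $r=u-m$.

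Write a class in $F^{d-u}V^\chi$ as $[h]_u$, with $h$ as in Proposition~\ref{prop:poles}. An element $\gamma=(\tau,\zeta)$ of $G$ multiplies $\omega/g^u$ by $\chi(\gamma)\zeta^{-u}$. We may therefore replace $h$ by the average of the polynomials $\zeta^{-u}\gamma^*h$. Its monomials then have degree less than $u$ and congruent to $u$ modulo $m$, so their degrees lie among $r,r-m,\dots$. If $r<0$, the class is zero and we are done. Otherwise, multiply these monomials by powers of $\prod_jy_{1j}$, which equals $1$ on $\TT$, and symmetrize again. Now $h$ is homogeneous of degree $r$ and $\mathfrak S_k$-invariant. If $u=\lceil d/2\rceil$, it still vanishes on $\Sigma$.

Let $J\subset\CC[y_{ij}]$ be the homogeneous ideal generated by the elements
$$\prod_jy_{ij}-\prod_jy_{1j},\qquad g,\qquad y_{ij}-y_{i0}=\theta_{ij}g.$$
We claim that $[\,\cdot\,]_u$ maps the degree $r$ part of $J$ into $F^{d-u+1}V$. The generators of the first kind vanish on $\TT$. For $f$ of degree $r-1$, we have
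$$[fg]_u=[f]_{u-1},\qquad(u-1)\,[f\,\theta_{ij}g]_u=[\theta_{ij}f]_{u-1},$$
the second equality because the form $\theta_{ij}(f/g^{u-1})\,\omega$ is exact. As $u\geq m\geq2$, Proposition~\ref{prop:poles}(1) applies to $u-1$ and proves the claim.

Consequently $\mathrm{gr}_F^{d-u}V^\chi$ is a subquotient of the degree $r$ part of $R^{\mathfrak S_k}$, where
$$R:=\CC[y_{ij}]/J=\CC[x_1,\dots,x_k]\big/\bigl(x_1+\dots+x_k,\ x_2^m-x_1^m,\dots,x_k^m-x_1^m\bigr).$$
The algebra $R^{\mathfrak S_k}$ is generated by the power sums $\mathsf p_j=\sum_ix_i^j$ with $1\leq j\leq k$. In $R$ we have $\mathsf p_1=0$ and $k\,\mathsf p_{m+j}=\mathsf p_m\mathsf p_j$. So $\mathsf p_2,\dots,\mathsf p_{\min(m,k)}$ already generate it, and $\dim R_r^{\mathfrak S_k}\leq c(r)$.

For $u=\lceil d/2\rceil$, we needed only those elements of $R_r^{\mathfrak S_k}$ that vanish on $\Sigma\subset\operatorname{Spec}R$. Under the hypothesis of the last assertion, they form a proper subspace.
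\end{proof}

\section{The functional equation}\label{sec:L}

We check that $\rM$ is regular for the pairs in the table, and then apply potential automorphy.

\subsection{Regularity}

\begin{cor}\label{cor:regular}
For the pairs in Theorem~\ref{thm:main}, every Hodge number of $\rM$ is at most $1$.
\end{cor}
\begin{proof}
By Hodge symmetry and Theorem~\ref{thm:bound}, only the numbers $c(r)$ with $r\leq r_0:=\lceil nk/2\rceil-n-1$ matter. If $k\leq2$, then $r_0<0$ and $\rM=0$. If $n=1$, then $c(r)\leq1$ for all $r$. In the other cases we have the following values.
\begin{center}
\begin{tabular}{llll}
\toprule
case & $r_0$ & parts & $c(0),c(1),\dots$\\
\midrule
$n=2$, $k\geq3$ & $k-3$ & $2,3$ & $1,0,1,1,1,1,2$\\
$k=3$, $n\geq2$ & $\lceil n/2\rceil-1$ & $2,3$ & $1,0,1,1,1,1,2$\\
$k=4$, $n\geq3$ & $n-1$ & $2,3,4$ & $1,0,1,1,2$\\
\bottomrule
\end{tabular}
\end{center}
Among our pairs, the value $2$ is reached only for $(n+1,k)=(3,9)$, $(15,3)$, and $(6,4)$, and only at $r=r_0$. There the inequality of Theorem~\ref{thm:bound} is strict. For the first two pairs, $\mathsf p_3^2$ is nonzero at a point where each cube root of unity occurs $k/3$ times. For the third, $\mathsf p_4$ is nonzero at $(1,1,-1,-1)$.
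\end{proof}

\subsection{Potential automorphy}
We use the following special case of the theorem of Patrikis and Taylor.

\begin{thm}[{\cite[Thm.\,A and Cor.\,2.2]{PT}}]\label{thm:PT}
Let $S$ be a finite set of primes, $w$ an integer, and $\sR=\{\rho_\ell\}$ a family of continuous semisimple $\ell$-adic representations of $\Gal(\overline\QQ/\QQ)$, one for each prime $\ell$. Assume the following.
\begin{enumerate}
\item For $p\notin S\cup\{\ell\}$, the representation $\rho_\ell$ is unramified at $p$. The characteristic polynomial of $\Frob_p$ is rational and independent of $\ell$, and its roots are Weil numbers of weight $w$.
\item Each $\rho_\ell$ is de Rham at $\ell$, and is crystalline if $\ell\notin S$. Its Hodge--Tate weights are distinct and independent of $\ell$.
\item Each $\rho_\ell$ has an equivariant perfect $(-1)^w$-symmetric pairing with values in $\QQ_\ell(-w)$.
\end{enumerate}
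Then $\sR$ is strictly compatible, and its Weil--Deligne representation at every prime is pure of weight $w$. The product $\Lambda(\sR,s)$ of its gamma factors and all its Euler factors is meromorphic on $\CC$, and
$$\Lambda(\sR,s)=\varepsilon(\sR,s)\,\Lambda(\sR^\vee,1-s).$$
\end{thm}
Here $\varepsilon(\sR,s)$ is a nonzero constant times $N^{-s}$, where $N$ is the conductor of $\sR$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rM=0$, then $L^S=1$ and we take $\Lambda=1$. Otherwise, put $w=d+1$ and let $\rho_\ell$ be the semisimplification of $\rM_\ell$. Condition (1) is Proposition~\ref{prop:frob}.

By Lemma~\ref{lem:pure}, the representation $\rM_\ell(1)$ embeds in $\rH^{d-1}(Y_{\overline\QQ},\QQ_\ell)$. Since $Y$ is smooth and projective over $\ZZ[1/S]$, it is de Rham at $\ell$, and crystalline if $\ell\notin S$ \cite{Fal}. The same lemma describes $\rM$ in terms of pullback maps between the cohomology groups of $Y$, $Y\cap D$, and $U$. The de Rham comparison isomorphism is filtered and functorial for all varieties over $\overline\QQ_\ell$ \cite[\S3]{Bei}, so the multiplicities of the Hodge--Tate weights of $\rM_\ell$ are the Hodge numbers of $\rM$. These properties pass to $\rho_\ell$, and Corollary~\ref{cor:regular} gives (2).

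Lemma~\ref{lem:pure} gives a pairing as in (3) on $\rM_\ell$. It yields one on $\rho_\ell$ by the usual induction on the dimension. Indeed, an irreducible subrepresentation $W$ is either nondegenerate or isotropic. In the first case it splits off orthogonally. In the second, the semisimplification is the sum of the hyperbolic space $W\oplus W^\vee(-w)$ and the semisimplification of $W^\perp/W$.

Thus Theorem~\ref{thm:PT} applies. Put $\Lambda(k,n+1;s):=N^{s/2}\Lambda(\sR,s)$. By Proposition~\ref{prop:frob}, this is a completion of $L^S(k,n+1;s)$, so both functions are meromorphic on $\CC$. By purity, the Euler product converges for $\mathrm{Re}(s)>w/2+1$, and no local factor has a pole there. Since $\sR^\vee\simeq\sR(w)$, we have $\Lambda(\sR^\vee,1-s)=\Lambda(\sR,w+1-s)$. The functional equation therefore reads
$$\Lambda(k,n+1;s)=\epsilon\,\Lambda(k,n+1;nk+2-s)$$
for a constant $\epsilon$. Applying it twice gives $\epsilon^2=1$.
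\end{proof}

\end{document}
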